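\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
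\newcommand{\str}{\mathrm{str}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Sharp Exponent in Gowers Norms for Automatic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byszewski, Konieczny and M\"ullner wrote every automatic sequence as the sum of a structured part and a part whose Gowers norm of order $d$ on $[N]$ is $O(N^{-c_d})$, for an unspecified $c_d>0$. We prove that one can take $c_d=(1-o(1))2^{-d}$ as $d\to\infty$. This is asymptotically the exponent of a random sequence. The result is sharp: unless the uniform part vanishes almost everywhere, the best exponent is strictly smaller than $2^{-d}$ for every $d\geq3$.
\end{abstract}

\section{Introduction}

A sequence is automatic if a finite automaton can compute its $n$-th term from the digits of $n$. Although they are completely deterministic, many such sequences pass strong tests of pseudorandomness. (The definitions are recalled in Sections \ref{sec:gowers} and \ref{sec:auto}.)

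An early result of this kind is Gelfond's theorem \cite{Gelfond} on sums of digits in arithmetic progressions. Gowers norms entered the subject with the work of Konieczny \cite{Konieczny}, who obtained a power saving in every order for the Thue--Morse and Rudin--Shapiro sequences. Fan and Konieczny \cite{FK} treated $q$-multiplicative sequences, and there are analogues in other numeration systems \cite{DMS,Jelinek}. The general theorem is due to Byszewski, Konieczny and M\"ullner \cite[Theorem C]{BKM}. It states that every automatic sequence $a\colon\NN_0\to\CC$ has a decomposition $a=a_\str+a_\uni$, where $a_\str$ is \emph{weakly structured} and
\begin{equation}\label{eq:old}
\norm{a_\uni}_{U^d[N]}\ll_d N^{-c_d}\qquad\text{for some }c_d>0.
\end{equation}
Such estimates are used, often for large $d$, in the study of levels of distribution \cite{Spiegelhofer,Toumi}, arithmetical subword complexity \cite{KM} and digits of primes \cite{MS}.

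We are concerned with the size of $c_d$. For a bounded sequence $a$ put
\[
\gamma_d(a)=\sup\bigl\{\gamma:\ \norm a_{U^d[N]}\ll_{d,\gamma}N^{-\gamma/2^d}\bigr\}.
\]
Cubes with a side of length zero force $\gamma_d(a)\le1$ for $d\ge2$, unless $a$ tends to zero in mean square (see \eqref{eq:trivial}). For random signs the expectation of $\norm a_{U^d[N]}^{2^d}$ has order $1/N$, which corresponds to $\gamma_d=1$. Estimate \eqref{eq:old} says that $\gamma_d(a_\uni)>0$. The best explicit bound known to us is due to Toumi \cite[Theorem 1.7]{Toumi}. It concerns the sum of base-$k$ digits modulo $b$, with $\gcd(b,k-1)=1$, and gives the exponent $k^{-(b+o(1))d^2}$ for a variant of the average $\norm a_{U^d[N]}^{2^d}$. We show that $\gamma_d$ in fact tends to $1$.

\begin{alphatheorem}\label{thm:A}
Let $a\colon\NN_0\to\CC$ be an automatic sequence such that $\EE_{n<N}a(n)b(n)\to0$ for every periodic sequence $b$. For each $\e>0$ there exist $C$ and $d_0$ such that
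\[
\norm a_{U^d[N]}\le C\,4^d\,N^{-(1-\e)/2^d}\qquad\text{for all }d\ge d_0\text{ and }N\ge1.
\]
\end{alphatheorem}

This follows from our main result, which needs no assumption beyond automaticity.

\begin{alphatheorem}\label{thm:B}
Every automatic sequence $a\colon\NN_0\to\CC$ can be written as $a=a_\str+a_\uni$, where $a_\str$ is weakly structured and $a_\uni$ has the following property. For each $\e>0$ there exist $C$ and $d_0$ such that
\[
\norm{a_\uni}_{U^d[N]}\le C\,4^d\,N^{-(1-\e)/2^d}\qquad\text{for all }d\ge d_0\text{ and }N\ge1.
\]
\end{alphatheorem}

Since the Gowers norms are nested, it follows that \eqref{eq:old} holds for all $d\geq1$ with $c_d=c2^{-d}$, where $c=c(a)>0$. One might hope to take $\e=0$ once $d$ is large. This fails for every automatic sequence that does not vanish almost everywhere.

\begin{alphatheorem}\label{thm:C}
Let $a\colon\NN_0\to\CC$ be an automatic sequence whose support has positive upper density. Then $\gamma_d(a)<1$ for every $d\ge3$.
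\end{alphatheorem}

The sequence $a_\uni$ is itself automatic. Hence either its support has density zero, or
\begin{equation}\label{eq:summary}
0<\gamma_d(a_\uni)<1\quad\text{for all }d\ge3,\qquad\text{and}\qquad\lim_{d\to\infty}\gamma_d(a_\uni)=1.
\end{equation}
By Theorem \ref{thm:A}, the same alternative holds for the uniform part constructed in \cite{BKM}. We do not determine the rate of convergence in \eqref{eq:summary}.

\begin{example}
The Thue--Morse and Rudin--Shapiro sequences, with values $\pm1$, satisfy the assumptions of Theorems \ref{thm:A} and \ref{thm:C}. The exponential sums of the Rudin--Shapiro sequence are $O(\sqrt N)$, so for this sequence $\gamma_2=1$. Thus Theorem \ref{thm:C} cannot be extended to $d=2$.
\end{example}

Because $C$ does not depend on $d$, the order may grow with $N$. Theorem \ref{thm:B} gives $\norm{a_\uni}_{U^d[N]}\to0$ whenever $d2^d=o(\log N)$. By \eqref{eq:trivial}, no sequence with mean square bounded below has this property when $2^d\gg\log N$. The threshold for uniformity is therefore $d=(1+o(1))\log_2\log N$.

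The proof of \eqref{eq:old} in \cite{BKM} fixes $d$ and finds some cancellation in a recursion whose size grows with $d$. Our proof of Theorem \ref{thm:B} does not use \eqref{eq:old}, and the cancellation comes from $d$ being large. The quantity $\norm a_{U^{d+1}[N]}^{2^{d+1}}$ is essentially the mean square over $h$ of the average over $x$ of a product of $2^d$ terms $a(x+\omega\cdot h)$. We show that the sums of this product over distant blocks of $x$ are almost orthogonal. Indeed, for many vertices $\omega$ a long carry, or a similar event, occurs between the two blocks but inside neither of them. The high digits of the variables then rotate one block sum relative to the other. Almost orthogonality at every scale gives nearly square-root cancellation.

\section{Gowers norms}\label{sec:gowers}

\subsection{Notation}

We write $[N]=\{0,\dots,N-1\}$, and $\mathscr C$ denotes entrywise complex conjugation. For Hermitian matrices, $X\le Y$ means that $Y-X$ is positive semidefinite. Scalars are identified with scalar matrices, and $\norm X$ is the operator norm.

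We shall use the Erd\H os--Littlewood--Offord inequality \cite{Erdos}. If $c_1,\dots,c_s$ are real with $|c_i|\ge1$, and $\xi_i$ are independent uniform elements of $\{0,1\}$, then $\sum c_i\xi_i$ lies in a given half-open interval of length $1$ with probability at most $s^{-1/2}$.

\subsection{Basic facts and definitions}

For finitely supported $g\colon\ZZ\to\CC$ and for $a\colon\NN_0\to\CC$ put
\[
\norm g_{U^d}^{2^d}=\sum_{x\in\ZZ,\,h\in\ZZ^d}\ \prod_{\omega\in\{0,1\}^d}\mathscr C^{|\omega|}g(x+\omega\cdot h),
\qquad
\norm a_{U^d[N]}=\frac{\norm{a1_{[N]}}_{U^d}}{\norm{1_{[N]}}_{U^d}}.
\]
These are norms for $d\ge2$; see \cite{Tao} for background. The number of cubes in $[N]$ lies between $(N/(d+1))^{d+1}$ and $N^{d+1}$. Hence
\begin{equation}\label{eq:normalise}
\norm a_{U^d[N]}\asymp N^{-(d+1)/2^d}\norm{a1_{[N]}}_{U^d}
\end{equation}
with absolute constants. Both sides are also comparable to the usual Gowers norm of $a1_{[N]}$ on $\ZZ/2N\ZZ$. Consequently $\norm a_{U^d[N]}\ll\norm a_{U^{d'}[N]}$ for $d\le d'$, and $|\EE_{n<N}a(n)\exp(2\pi i\theta n)|\ll\norm a_{U^2[N]}$, again with absolute constants.

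With $\Delta_hg(x)=g(x+h)\overline{g(x)}$ we have
\begin{equation}\label{eq:derivative}
\norm g_{U^d}^{2^d}=\sum_{h\in\ZZ}\norm{\Delta_hg}_{U^{d-1}}^{2^{d-1}}\qquad(d\geq2).
\end{equation}
Keeping only the term $h=0$ gives
\begin{equation}\label{eq:trivial}
\norm a_{U^d[N]}\gg N^{-1/2^d}\bigl(\EE_{n<N}|a(n)|^2\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item[(i)] If $|g|\le1$ and $g$ is supported on $s$ points, then $\norm g_{U^d}^{2^d}\le s^{d+1}$.
\item[(ii)] Suppose that $g(qn+r)=g_1(n)g_2(r)$ for $n\in\ZZ$ and $r\in[q]$, where $g_2$ is supported on at most $q/2$ consecutive elements of $[q]$. Then $\norm g_{U^d}=\norm{g_1}_{U^d}\norm{g_2}_{U^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cube is determined by a vertex and its $d$ neighbours, which gives (i). A family $(x_\omega)$ is a cube if and only if its alternating sum over each two-dimensional face vanishes. If $x_\omega=qn_\omega+r_\omega$ with $r_\omega$ in the support of $g_2$, such alternating sums of the $r_\omega$ are smaller than $q$ in absolute value. So $(x_\omega)$ is a cube exactly when $(n_\omega)$ and $(r_\omega)$ are cubes, which gives (ii).
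\end{proof}

\section{Automatic sequences}\label{sec:auto}

\subsection{Definitions}

Let $\Sigma_k=\{0,\dots,k-1\}$, and let $[\bu]$ be the integer with base-$k$ expansion $\bu\in\Sigma_k^*$. A $k$-automaton has a finite set of states $S$, an initial state $s_0$, a transition map $\delta_j\colon S\to S$ for each digit $j$, and an output function on $S$. We write $\delta_\bu$ for the map obtained by reading $\bu$ from left to right. A sequence $a$ is \emph{$k$-automatic} if, for some automaton with $\delta_0(s_0)=s_0$, the value $a([\bu])$ is the output at $\delta_\bu(s_0)$. Reading from right to left leads to the same class, and grouping digits allows one to replace $k$ by any of its powers \cite{AS}.

A word $\bu$ is \emph{synchronising} if $\delta_\bu$ is constant. A sequence is \emph{forwards} (respectively \emph{backwards}) \emph{synchronising} if it is produced by an automaton that has a synchronising word and reads the most (respectively least) significant digit first. Following \cite{BKM}, we call a sequence \emph{weakly structured} if, for some base $k$, it is a function of three sequences: one periodic with period coprime to $k$, one forwards synchronising and one backwards synchronising. As in \cite{BKM}, the base of $a_\str$ will be a power of the base of $a$.

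\subsection{Split sequences}

\begin{definition}
Let $k\ge3$ and let $w\in\Sigma_k$ be non-zero. A group-valued $k$-automatic sequence $f$ is \emph{split} (at $w$) if
\begin{equation}\label{eq:split}
f(0)=1,\qquad f(kn)=f(n),\qquad f([\bu w\bv])=f([\bu])f([\bv])
\end{equation}
for all $n\in\NN_0$ and $\bu,\bv\in\Sigma_k^*$. Its values then form a finite group. We call $f$ \emph{irreducible} if this is an irreducible group of unitary matrices, and \emph{aperiodic} if $f(n)\ne f(1)^n$ for some $n$.
\end{definition}

This is a variant of the quasimultiplicativity of Kropf and Wagner \cite{KW}. If $f$ is not aperiodic, then $f(1)^k=f(1)$, so $f$ has period dividing $k-1$. The next reduction rests on M\"ullner's idea \cite{Mullner}, also used in \cite{BKM}, of considering images of minimal size.

\begin{proposition}\label{prop:split}
Let $a\colon\NN_0\to\CC$ be automatic. After replacing the base by a power, there exist an automaton producing $a$, a digit $w$, and a sequence $F$ split at $w$ with group of values $G$, such that
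\[
a([\bu w\bv w\bu'])=\Theta_{\bu,\bu'}\bigl(F([\bv])\bigr)\qquad(\bu,\bv,\bu'\in\Sigma_k^*).
\]
Here $\Theta_{\bu,\bu'}\colon G\to\CC$ depends only on $\delta_\bu(s_0)$ and $\delta_{\bu'}$.
\end{proposition}

\begin{proof}
Every self-map of a finite set has an idempotent power. Grouping digits, we may therefore assume that $\delta_0$ is idempotent. Choose a word $\bu_0$ containing a non-zero digit for which $|\delta_{\bu_0}(S)|$ is minimal among all words. Some power of $0\bu_00$ acts as an idempotent. Group the digits again so that this power becomes a single digit $w\neq0$. Then $k\ge3$ and $\delta_{ww}=\delta_{0w}=\delta_{w0}=\delta_w$.

Put $X=\delta_w(S)$. Both $\delta_w$ and $\delta_0$ fix $X$ pointwise. For each word $\bv$, the map $\delta_{\bv w}$ sends $X$ into $X$, and by minimality it permutes $X$. This permutation does not change if a zero is added at either end of $\bv$; call it $F([\bv])$. Composing permutations from left to right, we obtain \eqref{eq:split}. Finally, the state reached on input $\bu w\bv w\bu'$ is found by applying $F([\bv])$ to $\delta_{\bu w}(s_0)\in X$ and then applying $\delta_{\bu'}$.
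\end{proof}

\section{Derivation of the main theorems}

\subsection{Upper bounds}

Theorems \ref{thm:A} and \ref{thm:B} are consequences of the following estimate, whose proof takes up Sections \ref{sec:germs}--\ref{sec:recursion}.

\begin{theorem}\label{thm:core}
Let $f$ be an irreducible aperiodic split sequence in base $k$, let $g$ be one of its matrix entries, and let $\e>0$. For all sufficiently large $d$, all $L\ge0$ and all intervals $J\subset[k^L]$,
\[
\norm{g1_J}_{U^d}\ll_{f,\e}k^{L(d+\e)/2^d}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B} assuming Theorem \ref{thm:core}]
Apply Proposition \ref{prop:split}, and expand each $\Theta_{\bu,\bu'}$ in the matrix entries of the irreducible unitary representations $\rho$ of $G$. Write $\Theta_{\bu,\bu'}=\Theta^\per_{\bu,\bu'}+\Theta^\uni_{\bu,\bu'}$, where the second term collects those $\rho$ for which $\rho\circ F$ is aperiodic. Then $\Theta^\per_{\bu,\bu'}\circ F$ has period dividing $k-1$.

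Given $n$, let $\bu$ and $\bu'$ be the longest prefix and the longest suffix of its expansion that do not contain $w$. Put
\[
a_\str(n)=\Theta^\per_{\bu,\bu'}\Bigl(F\bigl((n-[\bu]-[\bu']-2w)\bmod(k-1)\bigr)\Bigr),\qquad a_\uni=a-a_\str.
\]
The pair $(\delta_{\bu'},[\bu']\bmod(k-1))$ is computed by an automaton that reads forwards and is reset by $w$. The pair $(\delta_\bu(s_0),[\bu]\bmod(k-1))$ is computed by a similar automaton that reads backwards. Hence $a_\str$ is weakly structured. If $n=[\bu w\bv w\bu']$, then $[\bv]\equiv n-[\bu]-[\bu']-2w\pmod{k-1}$, so
\[
a_\uni(n)=\Theta^\uni_{\bu,\bu'}(F([\bv])).
\]

Let $L=\lceil\log_kN\rceil$, and pad all expansions with zeros to length $L$. Only $O((k-\frac12)^L)$ of them contain $w$ at most once. By Lemma \ref{lem:product}(i), for large $d$ they contribute $O(k^{Ld/2^d})$ to $\norm{a_\uni1_{[N]}}_{U^d}$.

Sort the other $n<N$ according to $i=|\bu|$ and $i'=|\bu'|$. For fixed $i,i'$, the triples $(\bu,\bv,\bu')$ that occur form an initial segment in the lexicographic order. Such a segment is a disjoint union of three product sets, in each of which $[\bv]$ runs through an interval. Sort further according to $\delta_\bu(s_0)$ and $\delta_{\bu'}$. The corresponding part of $a_\uni$ becomes a combination, with bounded coefficients, of $O(1)$ functions
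\[
[\bu w\bv w\bu']\longmapsto1_E(\bu)\,(g1_J)([\bv])\,1_{E'}(\bu').
\]
Here $|E|\le(k-1)^i$, $|E'|\le(k-1)^{i'}$, $J\subset[k^{L-i-i'-2}]$ is an interval, and $g$ is as in Theorem \ref{thm:core}. Because of the two fixed digits $w$, Lemma \ref{lem:product}(ii) applies twice. Once $(k-1)^{d+1}\le k^d/2$, the $U^d$ norm of such a function is therefore
\[
\ll\bigl((k-1)^{(i+i')(d+1)}k^{(L-i-i')(d+\e)}\bigr)^{1/2^d}\le2^{-(i+i')/2^d}k^{L(d+\e)/2^d}.
\]
Summing over $i$ and $i'$ gives $\norm{a_\uni1_{[N]}}_{U^d}\ll4^dk^{L(d+\e)/2^d}$, and \eqref{eq:normalise} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Theorem \ref{thm:B}]
By nesting, $\norm{a_\uni}_{U^2[N]}\to0$. So $a_\uni$, and hence $a_\str$, has no correlation with periodic sequences. By \cite[Lemma 4.3]{BKM}, a weakly structured sequence with this property has $O(N^{1-c})$ non-zero terms in $[N]$, for some $c>0$. Lemma \ref{lem:product}(i) then gives $\norm{a_\str}_{U^d[N]}\ll N^{-c(d+1)/2^d}$, which suffices when $c(d+1)\ge1$.
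\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By the pigeonhole principle, two distinct words of equal length induce the same transition map. Grouping digits, we may assume that they are digits $u<u'$ and that $k\ge3$. Fix a smooth $\chi\colon\RR/\ZZ\to[0,1]$, supported in $(u/k,(u+1)/k)$ and equal to $1$ on $u/k+[1/k^2,2/k^2]$. Let $C$ be the sum of the absolute values of its Fourier coefficients.

Let $N$ run through a sequence along which $\EE_{n<N}|a(n)|^2\gg1$. Put $g=a1_{[N]}$ and $L=\lfloor\frac12\log_kN\rfloor$. For $E\subset[L]$ define
\[
h_E=(u'-u)\sum_{i\in E}k^i<\sqrt N,\qquad\chi_E(x)=\prod_{i\in E}\chi(x/k^{i+1}).
\]
If $\chi_E(x)\ne0$, then $x$ has the digit $u$ at every position in $E$, and so $a(x+h_E)=a(x)$. Expanding $\chi_E$ into linear phases and using $d-1\ge2$, we get
\[
\frac1N\sum_{x<N-\sqrt N}|a(x)|^2\chi_E(x)\le\frac1N\sum_x\Delta_{h_E}g(x)\chi_E(x)\ll C^{|E|}\norm{\Delta_{h_E}g}_{U^{d-1}[N]}.
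\]
Multiply by $\theta^{|E|}$, where $\theta>0$, and sum over $E$. On the left, the weight of $x$ becomes $\prod_{i<L}(1+\theta\chi(x/k^{i+1}))$. All but $o(N)$ integers $x<N$ contain the block $u1$ at least $L/(2k^2)$ times among their last $L$ digits. On the right, apply H\"older's inequality with the exponent $q=2^{d-1}$ and its conjugate $q'$. The $h_E$ are distinct, so \eqref{eq:derivative} yields
\[
(1+\theta)^{L/(2k^2)}\ll_d\bigl(1+(C\theta)^{q'}\bigr)^{L/q'}\bigl(N\norm a_{U^d[N]}^{2^d}\bigr)^{1/q}.
\]
As $q'>1$, a sufficiently small $\theta$ gives $N\norm a_{U^d[N]}^{2^d}\gg_dN^\eta$ for some $\eta>0$.
\end{proof}

\section{Germs and live words}\label{sec:germs}

\emph{From now on $f$ is a fixed irreducible aperiodic split sequence, whose group of values $G$ acts on $V=\CC^{\dim V}$. All constants may depend on $f$.}

\subsection{Definitions}

Let $\ZZ_k=\varprojlim\ZZ/k^n\ZZ$, with its Haar probability measure. We only consider \emph{generic} points of $\ZZ_k$, meaning those whose expansion contains every word infinitely often. They have full measure. We write $z[b,j)$ for the word formed by the digits of $z$ at positions $j-1,\dots,b$, and we identify words of length $n$ with residues modulo $k^n$.

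For $x\in\NN_0$ put
\[
\phi(z,x)=\lim_{i\to\infty}f(z\bmod k^i)^{-1}f\bigl((z\bmod k^i)+x\bigr).
\]
The limit exists. Indeed, if $z[j,j+2)=w0$, $r=z\bmod k^j$ and $x\le2k^j$, then by \eqref{eq:split} every term with $i\ge j+2$ equals $f(r)^{-1}f(r+x)$. This is a form of the carry property of Mauduit and Rivat \cite{MR}. Clearly $\phi(z,x+x')=\phi(z,x)\phi(z+x,x')$.

The \emph{germ} of $y\in\ZZ_k$ is the function
\[
\tau_y(b,x)=\phi(k^by,x)\qquad(b\ge0,\ 0\le x<2k^b).
\]
If $y[j,j+2)=w0$ and $r=y\bmod k^j$, then $\tau_y(b,x)=f(k^br)^{-1}f(k^br+x)$. This function is determined by the states that an automaton for $f$ reaches on the inputs $r$ and $r+1$. Hence there are finitely many germs, and each of them has probability at least some $p_0>0$. By \eqref{eq:split}, every germ satisfies
\begin{equation}\label{eq:germsplit}
\tau(i+j+1,\,k^{j+1}r+k^jw+r')=\tau(i,r)f(r')\qquad(r<2k^i,\ r'<k^j).
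\end{equation}

For a digit $u$ we have $\tau_{ky+u}(b,x)=\tau_y(b+1,k^bu)^{-1}\tau_y(b+1,k^bu+x)$. Thus $\tau_y\mapsto\tau_{ky+u}$ defines an automaton whose states are the germs. Call a word \emph{dead} if it is synchronising for this automaton, and \emph{live} otherwise. Factors of live words are live, and $w0$ is dead. The identity $\phi(k^by+r,x)=\tau_y(b,r)^{-1}\tau_y(b,r+x)$ shows that
\begin{equation}\label{eq:dead}
\text{if $z[b,j)$ is dead and $0\le x\le k^b$, then $\phi(z,x)$ depends only on $z\bmod k^j$.}
\end{equation}
Let $\cL_n$ be the set of live words of length $n$, and put $\pi_n=|\cL_n|/k^n$.

\subsection{Counting live words}

\begin{lemma}\label{lem:growth}
There exist $\alpha\ge0$ and $\beta>1$ such that $\pi_n\asymp(n+1)^\alpha\beta^{-n}$.
\end{lemma}

\begin{proof}
Suppose that $\pi_n=0$. Then $\phi(z,1)$ depends only on $z\bmod k^n$. Taking $z$ to end with $w0\cdots0$ followed by the digits of an integer $y$, we see that $f(y)^{-1}f(y+1)$ has period $k^n$. Hence $f(y)=f(k^ny)=f(k^n)^y=f(1)^y$, contrary to aperiodicity. So $\pi_n>0$ for all $n$.

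The live words form a regular language. Along each residue class to a suitable modulus, the counting function of a regular language is either eventually zero or asymptotic to a polynomial times an exponential \cite[Theorem V.3]{FS}. Since $\pi_n$ is non-increasing, the degree and the exponential are the same for all classes. Finally, $\pi_{m+n}\le\pi_m\pi_n$ and $\pi_2<1$, so $\beta>1$.
\end{proof}

Next we show that few translates of $\pm\cL_n$ have a large intersection with $\cL_n$. This kind of statement is known from the work of Hochman \cite{Hochman}, Shmerkin \cite{Shmerkin}, and Rossi and Shmerkin \cite{RS}. We give a direct proof, which borrows their use of repeated convolution and regular trees.

\begin{lemma}\label{lem:overlap}
For each $\e>0$ there is $\sigma>0$ such that, for all large $n$ and either sign, at most $k^{\e n}$ residues $t\in\ZZ/k^n\ZZ$ satisfy $|\cL_n\cap(t\pm\cL_n)|\ge k^{-\sigma n}|\cL_n|$.
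\end{lemma}

\begin{proof}
Let $B\subset[k^n]$ be the set of these residues, and let $\nu$ be a probability measure on $B$. By Cauchy--Schwarz and Plancherel, $\norm{1_{\cL_n}*\nu}_{\ell^2}^2\ge k^{-2\sigma n}|\cL_n|$. By Plancherel and Jensen, $\norm{1_{\cL_n}*\nu^{*p}}_{\ell^2}^2\ge k^{-2p\sigma n}|\cL_n|$ for all $p\ge1$. Hence
\begin{equation}\label{eq:flat}
\norm{1_{\cL_n}*\nu^{*p}}_\infty\ge k^{-2p\sigma n}.
\end{equation}

Suppose that $|B|>k^{\e n}$. Fix a power $K$ of $k$ with $K^{\e/2}\ge4$. View $B$ as the set of leaves of its tree of base-$K$ expansions, with the most significant digit nearest the root. Losing a factor $2$ per position, pass to a subset in which the parity of each digit is fixed. Then work upwards from the leaves, at each position keeping either the nodes with one child or the nodes with several, whichever carry more leaves. At least $k^{\e n/2}/4$ leaves remain, so there are $\gg_\e n$ positions at which every node branches.

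Let $p$ be large in terms of $K$. Mark $r\gg_{\e,p}n$ branching positions that are at least $p$ apart and are not among the top $p$. Let $\nu$ be the law of the leaf reached by tossing a coin between two fixed children at marked positions, and by following a fixed child elsewhere. Let $t_1,\dots,t_p$ be independent samples from $\nu$, and fix $x\in\ZZ$. For a marked position $s$, let $t_i^{(s)}$ be $t_i$ with all digits from the next marked position downwards set to zero. If $x-\sum t_i\in\cL_n+k^n\ZZ$, then for every marked $s$
\begin{equation}\label{eq:near}
\operatorname{dist}\Bigl(x-\sum_it_i^{(s)},\ \cL_n+k^n\ZZ\Bigr)\le K^s.
\end{equation}

Condition on the tosses above $s$. Then $\sum t_i^{(s)}$ is a constant plus $\sum c_i\xi_i$, where the $\xi_i\in\{0,1\}$ are fair coins and, by the parity condition, $K^s\le c_i\le K^{s+1}$. By Chebyshev's inequality, with probability at least $3/4$ this sum lies in a fixed interval of length $O(K^{s+1}\sqrt p)$. In any interval of that length, $\cL_n+k^n\ZZ$ is covered by $O(K\sqrt p\,\pi_m)$ intervals of length $K^s$, where $m=\lfloor\frac12\log_kp\rfloor$; this is because factors of live words are live. By the Erd\H os--Littlewood--Offord inequality, \eqref{eq:near} has conditional probability at most $\frac14+O(K\pi_m)\le\frac12$. The left side of \eqref{eq:flat} is therefore at most $2^{-r}$, which is a contradiction if $\sigma$ is small enough.
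\end{proof}

\subsection{Contraction}

If $z[b,j)$ is live, then $\phi(z,x)$ may depend on the digits above $j$, and averaging over those digits should produce a contraction. When $\dim V>1$, it may do so only in some directions. We record these directions by an operator $Q(z)$, and arrange that no direction is preferred on average.

\begin{definition}
Let $0\le\ell\le b$. A function $Q\colon\ZZ_k\to\operatorname{End}(V)$ with $0\le Q\le1$ is \emph{$(\ell,b)$-admissible with mean $q$} if, for each $x\in[k^\ell]$, the operator $\phi(z,x)^{-1}Q(z)\phi(z,x)$ depends only on $z\bmod k^b$, and its conditional expectation given $z\bmod k^\ell$ is the scalar $q$.
\end{definition}

For instance, $Q=1$ is admissible with mean $1$.

\begin{lemma}\label{lem:contract}
There exist $c_0\in(0,1)$ and $n_0\ge1$ such that the following holds for all large $n$. Let $k^{n-n_0-1}\le m<k^{n-n_0}$, $\ell\ge0$, $t\ge1$ and $b=\ell+n$. Then there exist $\cW\subset\cL_t$ with $|\cW|\ge c_0|\cL_t|$ and an $(\ell,b)$-admissible $Q$ with mean $q\ge c_0$ such that
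\[
\widetilde\phi\,\widetilde\phi^{\,*}\le1-c_0Q(z)\quad\text{whenever }z[b,b+t)\in\cW,
\qquad\text{where }\widetilde\phi=\EE\bigl[\phi(z,mk^\ell)\bigm|z\bmod k^{b+t}\bigr].
\]
\end{lemma}

\begin{proof}
On a live residue class modulo $k^t$ at least two germs occur, each with conditional probability at least $p_0$. By the pigeonhole principle, the same two germs $\tau_1\ne\tau_2$ occur on every class in a set $\cW_0\subset\cL_t$ with $|\cW_0|\gg|\cL_t|$. As there are finitely many pairs of germs, constants may depend on this pair.

For $0\leq r<2k^i$, call the open interval $J(i,r)=k^{-i-1}(kr+w,\,kr+w+1)$ a \emph{cell}. The union $O$ of all cells has full measure in $(0,2)$. By \eqref{eq:germsplit}, there is a function $R$ on $O$, constant on cells, such that
\[
R(x/k^j)=\tau_1(j,x)\tau_2(j,x)^{-1}\qquad\text{whenever }x/k^j\in O.
\]
Its value on $J(i,r)$ is $\tau_1(i,r)\tau_2(i,r)^{-1}$. This equals $1$ for $r=0$ but not for all $(i,r)$, so $R$ takes different values on some two cells. Choose $n_0$ so that both are longer than $k^{-n_0}$.

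Let $0<\theta\le k^{-n_0}$. Almost every point of the left cell begins a progression of step $\theta$ that stays in $O$ until it reaches the right cell. So $R(\xi)\ne R(\xi+\theta)$ for some $\xi$ with $\xi,\xi+\theta\in O$. Hence there is a cell $J$ such that the closures of $J$ and $J+\theta$ lie in $O$ and $g_0:=R(J+\theta)R(J)^{-1}\ne1$. This is an open condition on $\theta$, so finitely many cells suffice for all $\theta\in[k^{-n_0-1},k^{-n_0}]$. Take $\theta=m/k^n$ and a corresponding cell $J=J(i,r_0)$, with $i=O(1)$.

Put $\iota=\lfloor r_0/k^i\rfloor\in\{0,1\}$ and $\cW=\cW_0+\iota\subset\ZZ/k^t\ZZ$. Write $z=k^by+r$ with $\iota k^b\le r<(\iota+1)k^b$. Then $z[b,b+t)\in\cW$ means that $y\bmod k^t\in\cW_0$. Fix words $\bv_g$ $(g\in G)$ of equal length with $f([\bv_g])=g$. Call $r$ \emph{special} if
\[
r=k^{b-i}r_0+[w\bv_gw0\bv']
\]
for some $g\in G$ and some $\bv'$, where the word in brackets has length $b-i$. For large $n$ we have $|\bv'|\ge\ell$. If $r$ is not special, put $Q(z)=0$. If $r$ is special, then $r/k^b\in J$, and we put $\phi_s=\tau_s(b,r)^{-1}\tau_s(b,r+mk^\ell)$ for $s=1,2$ and
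\[
Q(z)=\tfrac14(\phi_1-\phi_2)(\phi_1-\phi_2)^*=\tfrac14\,\tau_1(b,r)^{-1}(2-g_0-g_0^{-1})\,\tau_1(b,r).
\]

Suppose that $r$ is special and $z[b,b+t)\in\cW$. Given $z\bmod k^{b+t}$, the matrix $\phi(z,mk^\ell)$ equals each of $\phi_1,\phi_2$ with probability at least $p_0$. As $\phi_1\ne\phi_2$, \eqref{eq:dead} shows that $\cW\subset\cL_t$. Moreover, $\frac14(\phi_1+\phi_2)(\phi_1+\phi_2)^*=1-Q(z)$. The inequality
\begin{equation}\label{eq:convex}
(\EE X)(\EE X)^*\le\EE(XX^*),
\end{equation}
valid for any random matrix $X$, now gives $\widetilde\phi\,\widetilde\phi^{\,*}\le1-2p_0Q(z)$. For non-special $r$ this bound is trivial.

It remains to check admissibility. Let $r$ be special and $x\in[k^\ell]$. By \eqref{eq:split} and \eqref{eq:germsplit}, every germ satisfies $\tau(b,r+x)=\tau(i,r_0)\,g\,f([\bv']+x)$. Therefore $\phi(z,x)=f([\bv'])^{-1}f([\bv']+x)$, and
\[
\phi(z,x)^{-1}Q(z)\phi(z,x)=f([\bv']+x)^{-1}\,g^{-1}Hg\,f([\bv']+x),
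\]
where $H=\frac14\tau_1(i,r_0)^{-1}(2-g_0-g_0^{-1})\tau_1(i,r_0)$. By Schur's lemma, the average over $g\in G$ is the scalar $\operatorname{tr}H/\dim V\gg1$. The probability that $r$ is special is $\gg1$ and is independent of $z\bmod k^\ell$, which finishes the proof.
\end{proof}

\section{Linear forms on the cube}\label{sec:cube}

\subsection{Linear algebra}

Let $\cC=\{1\}\times\{0,1\}^d$. Let $\bz\in\ZZ_k^{d+1}$ be Haar distributed, and put $z_\omega=\omega\cdot\bz$ for $\omega\in\cC$. Let $\cF_j$ be the $\sigma$-algebra generated by $\bz\bmod k^j$. Given $\cF_j$, each $z_\omega$ is uniform in its class modulo $k^j$. Spans and ranks are taken over $\mathbb Q$. An entry of a tuple of vectors is \emph{free} if it is not in the span of the other entries.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(i)] A subspace of dimension $r$ contains at most $2^r$ elements of $\cC$.
\item[(ii)] If $\omega_1,\dots,\omega_r\in\cC$ are linearly independent and $\psi_i\ge0$, then
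\[
\EE\Bigl[\prod_i\psi_i(z_{\omega_i})\Bigm|\cF_j\Bigr]\le r!\prod_i\EE[\psi_i(z_{\omega_i})\mid\cF_j].
\]
\item[(iii)] For each $s$ there is $e_s\geq0$ with the following property. If $\omega_1$ is free in $(\omega_1,\dots,\omega_s)\in\cC^s$, then the law of $(z_{\omega_1},\dots,z_{\omega_s})$ given $\cF_j$ is invariant under adding elements of $k^{j+e_s}\ZZ_k$ to the first coordinate.
\item[(iv)] Let $A\ge1$ be an integer and $2p=4^{A+1}A$. For $r>2p-A$, the number of tuples in $\cC^{2p}$ of rank $r$ without free entries is $O_A(2^{d(r-A)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Odlyzko's observation \cite{Odlyzko} that some $r$ coordinates determine the others. In (ii), the matrix with rows $\omega_i$ has a non-zero $r\times r$ minor, of size at most $r!$. So, given $\cF_j$, the vector $(z_{\omega_i})$ is uniform on a coset of a subgroup of index at most $r!$ in $(k^j\ZZ_k)^r$. In (iii), Cramer's rule gives $\by\in\ZZ^{d+1}$ with $0<\omega_1\cdot\by\le s!$ and $\omega_i\cdot\by=0$ for $i>1$. Translate $\bz$ by $k^j\ZZ_k\by$, and take $2^{e_s}\ge s!$.

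For (iv), choose a basis among the entries. Each of the other entries, of which there are fewer than $A$, forms a minimal dependent set with some basis entries. Since no entry is free, these sets cover the tuple. One of them thus has $s\ge4^{A+1}$ entries. It satisfies a relation with non-zero integer coefficients of size $O_A(1)$. By the Erd\H os--Littlewood--Offord inequality, a given relation has at most $2^{s-1-A}$ solutions in each of the $d$ coordinates. There are $2^d$ choices for each of the remaining $r-s+1$ basis entries, and by (i) there are $O_A(1)$ choices for the rest.
\end{proof}

Call $\Omega\subset\cC$ \emph{$A$-dense} if the matrix whose rows are the elements of $\Omega$ has at least $2^{\operatorname{rank}\Omega-A}$ distinct columns. Most of a dense set can be divided into small clusters that can be moved independently.

\begin{lemma}\label{lem:cluster}
Let $\Omega$ be $A$-dense. There exist disjoint sets $\Omega_i\subset\Omega$ of size $O_A(1)$, covering all but $O_A(1)$ elements of $\Omega$, and vectors $\by_i\in\ZZ^{d+1}$, such that $\omega\cdot\by_i=\pm1$ for $\omega\in\Omega_i$ and $\omega\cdot\by_i=0$ for $\omega\in\Omega\setminus\Omega_i$.
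\end{lemma}

\begin{proof}
Choose a basis $\omega_1,\dots,\omega_r$ in $\Omega$. Write $\omega=\sum_sc_{\omega s}\omega_s$ for $\omega\in\Omega$, and put $I_\omega=\{s:c_{\omega s}\ne0\}$. A column is determined by its entries $\xi\in\{0,1\}^r$ in the basis rows. A proportion at least $2^{-A}$ of all $\xi$ arise in this way, and each of them satisfies
\begin{equation}\label{eq:column}
\sum_sc_{\omega s}\xi_s\in\{0,1\}\qquad(\omega\in\Omega).
\end{equation}
The Erd\H os--Littlewood--Offord inequality gives $|I_\omega|\le4^{A+1}$.

Start with $I=\emptyset$. As long as some $\omega$ has $|I_\omega\setminus I|\ge2$, replace $I$ by $I\cup I_\omega$. Given the coordinates in the old $I$, a random $\xi$ satisfies \eqref{eq:column} for this $\omega$ with probability at most $3/4$. So the process stops after $O_A(1)$ steps, with $|I|=O_A(1)$. For $s\notin I$ put $E_s=\{\omega:I_\omega\setminus I=\{s\}\}$. By Lemma \ref{lem:linear}(i), these disjoint sets have size $O_A(1)$ and cover all but $O_A(1)$ elements of $\Omega$.

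Take any $A+1$ indices outside $I$. By the pigeonhole principle, two distinct columns agree in all the other basis rows. Their difference has the form $(\omega\cdot\by)_{\omega\in\Omega}$ with $\by\in\ZZ^{d+1}$, and its entries are $0,\pm1$. Its support is the union of the $E_s$ over those chosen $s$ at which the columns differ. Make this support a cluster, and repeat with the indices not yet covered, until at most $A$ remain.
\end{proof}

\subsection{Rare events}

\emph{In the rest of the paper, implied constants never depend on $d$ or on the scale $\ell$, and $d$ is large.} Let $D$ be the least integer with $2^d\pi_D\le1$. Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:D}
D\asymp d,\qquad2^d\pi_{D-n}\asymp\beta^n\quad(0\le n\le D/2).
\end{equation}
Put
\[
\Omega_{b,j}(\bz)=\{\omega\in\cC:z_\omega[b,j)\text{ is live}\},\qquad
\Phi(\bz,x)=\bigotimes_{\omega\in\cC}\mathscr C^{|\omega|}\phi(z_\omega,x).
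\]
We write $\bz+x$ for the result of adding $x$ to the first coordinate of $\bz$. This preserves the measure and each $\cF_j$, and $\Phi(\bz,x+x')=\Phi(\bz,x)\Phi(\bz+x,x')$. For $X\in\operatorname{End}(V)$, let $X^{(\omega)}$ denote $\mathscr C^{|\omega|}X$ acting on the tensor factor $\omega$.

We shall need to discard exceptional events from the second moment of a sum of $k^\ell$ terms. For this, it is not enough that they have small probability. The following stronger notion will be adequate.

\begin{definition}
Let $\ell\ge2D$. An event is \emph{$\eta$-rare at scale $\ell$} if it is covered by events $E_0,\dots,E_{2D}$ with $\PP(E_h\mid\cF_{\ell+D-h})\le\eta k^{-4h}$. A random orthogonal projection $\Pi$ on $V^{\otimes\cC}$ is \emph{$\eta$-rare at scale $\ell$} if $\Pi\le P_0+\dots+P_{2D}$, where the $P_h$ are random orthogonal projections with
\begin{equation}\label{eq:rare}
\bigl\lVert\EE[\Phi(\bz,x)^{-1}P_h\Phi(\bz,x)\mid\cF_{\ell+D-h}]\bigr\rVert\le\eta k^{-4h}\qquad\text{for all }x\in[k^\ell].
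\end{equation}
\end{definition}

\begin{proposition}\label{prop:rare}
Let $B\ge1$, and let $d$ be large in terms of $B$. Let $\ell\ge2D$, $j=\ell+D$, $\ell\le b\le\ell+D/2$ and $t\ge j-b$. Let $\cW\subset\cL_t$, and let $Q$ be $(\ell,b)$-admissible with mean $q\ge c_0$. Put
\[
\psi_i(z)=\PP\bigl(z[b,b+t)\in\cW\bigm|z\bmod k^i\bigr),\qquad
Z=\sum_{\omega\in\cC}\psi_j(z_\omega)Q(z_\omega)^{(\omega)},\qquad\mu=2^d|\cW|k^{-t}.
\]
For $\Lambda\ge\max(1,\mu)$, the spectral projection $\mathbf1\bigl[|Z-q\mu|>q\Lambda/2\bigr]$ is $O_B(\Lambda^{-B})$-rare at scale $\ell$. If $Q=1$, it is $O_B(\Lambda^{-B})$-rare as an event.
\end{proposition}

Taking $Q=1$ and $\cW=\cL_{j-b}$, we obtain in particular that
\begin{equation}\label{eq:count}
\{|\Omega_{b,j}|>2\Lambda\}\text{ is $O_B(\Lambda^{-B})$-rare at scale $\ell$, provided that }\Lambda\ge\max(1,2^d\pi_{j-b}).
\end{equation}

\begin{proof}
As $\norm{Z-q\mu}\le2^d$, we may assume that $\Lambda\ll2^d$. Let $A$ be large in terms of $B$, and take $p$ and $e=e_{2p}$ from Lemma \ref{lem:linear}. We may assume that $D>e$. Constants in this proof may depend on $A$.

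Put $S_i=\sum_\omega\psi_i(z_\omega)$. For $i\le b$ we have $\psi_i=2^{-d}\mu$ and $S_i=\mu$. Write $Z-q\mu$ as the sum of the increments
\[
Z_{\ell-1}=\sum_\omega2^{-d}\mu\,(Q(z_\omega)-q)^{(\omega)},\qquad
Z_i=\sum_\omega(\psi_{i+1}-\psi_i)(z_\omega)\,Q(z_\omega)^{(\omega)}\quad(b\le i<j).
\]
For each $\bz$, these Hermitian operators commute.

Fix one of these indices $i$ and fix $x\in[k^\ell]$. By admissibility,
\[
\Phi(\bz,x)^{-1}Z_i\Phi(\bz,x)=\sum_\omega X(z_\omega)^{(\omega)},\qquad\text{where }\EE[X(z)\mid z\bmod k^i]=0.
\]
Since $\psi_{s+1}\le k\psi_s$ for every $s$, we have $\norm{X(z)}\ll\psi_{i-e}(z)$. Since factors of live words are live and $j-b\ge D/2$, we also have
\[
\psi_{i-e}\le\eta_i:=\pi_{j-\max(i,b)}\ll k^{-c(j-i)},
\]
where $c>0$ depends only on $f$. Expand the $2p$-th power and condition on $\cF_{i-e}$. By Lemma \ref{lem:linear}(iii), a tuple with a free entry contributes zero. Hence
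\[
\bigl\lVert\EE[\Phi(\bz,x)^{-1}Z_i^{2p}\Phi(\bz,x)\mid\cF_{i-e}]\bigr\rVert\ll\sum_{\substack{(\omega_1,\dots,\omega_{2p})\\\text{without free entries}}}\ \prod_{s=1}^{2p}\psi_{i-e}(z_{\omega_s}).
\]
By Lemma \ref{lem:linear}(i), the tuples of a given rank $r\le2p-A$ contribute $O(S_{i-e}^r\eta_i^{2p-r})$. Let $Y_i$ be the contribution of the tuples of larger rank. Parts (ii) and (iv) of the same lemma give
\begin{equation}\label{eq:Y}
\EE[Y_i\mid\cF_\ell]\ll\sum_{r\le2p}2^{d(r-A)}(2^{-d}\mu)^r\ll2^{-Ad}\Lambda^{2p}.
\end{equation}

Let $G_i\in\cF_{i-e}$ be the event that $S_{i-e}\le2\Lambda$ and $Y_i\le2^{-Ad/2}\Lambda^{2p}$. Put
\[
\theta_i=\frac{q\Lambda}{4(j-i)^2},\qquad\Pi_i=1_{G_i}\,\mathbf1\bigl[|Z_i|>\theta_i\bigr]\le1_{G_i}(Z_i/\theta_i)^{2p},\qquad h=j-i+e\le2D.
\]
With $\Pi_i$ in place of $P_h$, the left side of \eqref{eq:rare} is
\[
\ll(j-i)^{4p}\bigl((\eta_i/\Lambda)^A+2^{-Ad/2}\bigr)\ll\Lambda^{-B}k^{-4h},
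\]
because $A$ is large, $\Lambda\ll2^d$ and $D=O_f(d)$. The same argument with $1$ in place of $Q$ gives the same bound for the conditional probability of $E_i'=G_i\cap\{|S_{i+1}-S_i|>\theta_i\}$. Let $E''$ be the event that $Y_i>2^{-Ad/2}\Lambda^{2p}$ for some $i$. By \eqref{eq:Y}, $\PP(E''\mid\cF_\ell)\ll D2^{-Ad/2}\ll\Lambda^{-B}k^{-4D}$.

Note that $\sum\theta_i<q\Lambda/2$. Outside $E''$ and the $E_i'$, induction on $i$ shows that $S_i\le2\Lambda$ for all $i\le j$, so every $G_i$ holds. Working in a common eigenbasis of the $Z_i$, we conclude that
\[
\mathbf1\bigl[|Z-q\mu|>q\Lambda/2\bigr]\le1_{E''}+\sum_i(1_{E_i'}+\Pi_i).
\]
At most three of these commuting projections belong to each value of $h$, and we let $P_h$ be their join. If $Q=1$, all of them are scalar.
\end{proof}

\section{Recursive relations for block sums}\label{sec:recursion}

\subsection{Second moments}

Equip $\operatorname{End}(V^{\otimes\cC})$ with the Hilbert--Schmidt inner product, normalised so that unitary operators have norm $\norm\cdot_2=1$. Put
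\[
v_\ell(\bz)=\sum_{x<k^\ell}\Phi(\bz,x).
\]
Let $M_\ell(\bz)$ be the largest value that $\norm{v_\ell}_2^2$ takes with positive probability on the atom of $\cF_{\ell+D}$ containing $\bz$. Our aim is to show that
\[
T_\ell=\max\Bigl(k^{10D},\ \max_{0\le i\le\ell}k^{-i}\,\EE M_i\Bigr)
\]
grows slowly. Since $M_i\le k^{2i}$, we have $T_{10D}=k^{10D}$. For $0\le h\le\ell$ we shall use the decomposition
\begin{equation}\label{eq:blocks}
v_\ell(\bz)=\sum_{x\in k^{\ell-h}[k^h]}\Phi(\bz,x)\,v_{\ell-h}(\bz+x).
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $\ell\ge2D$.
\begin{enumerate}
\item[(i)] If the event $E$ is $\eta$-rare at scale $\ell$, then $\EE[1_EM_\ell]\le2\eta k^\ell T_\ell$.
\item[(ii)] If $\ell\ge10D$, $k^{-D}\le\eta\le1$, and the projection $\Pi$ is $\eta$-rare at scale $\ell$, then $\EE\norm{\Pi v_\ell}_2^2\ll\eta^{3/4}k^\ell T_\ell$.
\item[(iii)] We have $\EE M_\ell\le C\,\EE\norm{v_\ell}_2^2+\frac12k^\ell T_\ell$, where $C$ depends only on $f$.
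\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:blocks} and Cauchy--Schwarz, $M_\ell\le k^h\sum_xM_{\ell-h}(\bz+x)$. The right side is $\cF_{\ell+D-h}$-measurable and has mean at most $k^{\ell+h}T_\ell$. So $\EE[1_{E_h}M_\ell]\le\eta k^{-3h}k^\ell T_\ell$, and we sum over $h$.

(ii) Fix an integer $r\geq1$ such that $\pi_u^{r/2}\ll k^{-4u}$ for all $u\ge0$. We claim that for $i\ge2D$,
\begin{equation}\label{eq:few}
\{|\Omega_{i,i+D+u}|\ge2^r\}\text{ is $O(k^{-4u})$-rare at scale $i$.}
\end{equation}
Indeed, put $\Lambda=\pi_u^{-1/2}$. By \eqref{eq:count}, the event $|\Omega_{i,i+D}|>2\Lambda$ is $O(\pi_u^{r/2})$-rare. Outside it, the event in \eqref{eq:few} requires $z_\omega[i+D,i+D+u)$ to be live for $r$ linearly independent vertices among at most $2\Lambda$. By Lemma \ref{lem:linear}(ii), this has probability at most $(2\Lambda)^rr!\,\pi_u^r\ll\pi_u^{r/2}$ given $\cF_{i+D}$. This proves \eqref{eq:few}.

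Now fix $h\le2D$. Put $u=h+\lceil\frac14\log_k(1/\eta)\rceil$ and $i=\ell-h-u\ge2D$, so that $i+D+u=\ell+D-h$. Writing $P_h^x=\Phi(\bz,x)^{-1}P_h\Phi(\bz,x)$, we get from \eqref{eq:blocks}
\[
\norm{P_hv_\ell}_2^2\le k^{h+u}\sum_{x\in k^i[k^{h+u}]}\norm{P_h^xv_i(\bz+x)}_2^2.
\]
Consider an atom of $\cF_{\ell+D-h}$ on which $|\Omega_{i,i+D+u}(\bz+x)|<2^r$. By \eqref{eq:dead}, on this atom $v_i(\bz+x)$ is determined by fewer than $2^r$ germs. It therefore takes $O(1)$ values $\xi$ with positive probability, and each of them satisfies $\norm\xi_2^2\le M_i(\bz+x)$. Summing \eqref{eq:rare} over these $\xi$, we find that the conditional expectation of $\norm{P_h^xv_i(\bz+x)}_2^2$ is $O(\eta k^{-4h}M_i(\bz+x))$. On the remaining atoms we discard $P_h^x$ and use \eqref{eq:few} and (i). Altogether,
\[
\EE\norm{P_hv_\ell}_2^2\ll k^{2(h+u)}(\eta k^{-4h}+k^{-4u})k^iT_\ell\ll\eta^{3/4}k^{-2h}k^\ell T_\ell.
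\]
Again we sum over $h$.

(iii) Put $j=\ell+D$ and $\Omega=\Omega_{\ell,j}$. By \eqref{eq:count}, there is a constant $\Lambda$ such that $\{|\Omega|>2\Lambda\}$ is $\frac14$-rare. By (i), this event contributes at most $\frac12k^\ell T_\ell$.

Fix an atom of $\cF_j$ with $|\Omega|\le2\Lambda$. Write $\bz=k^j\by+\mathbf r$ with $\mathbf r\in[k^j]^{d+1}$. On this atom, $v_\ell$ is determined by the germs of
\[
y_\omega=\omega\cdot\by+\lfloor\omega\cdot\mathbf r/k^j\rfloor\qquad(\omega\in\Omega).
\]
The vector $(y_\omega)$ is uniform on a coset of the $\ZZ_k$-span of the columns of the matrix with rows $\omega\in\Omega$. There are at most $2^{|\Omega|}$ distinct columns, and $(\omega\cdot\mathbf r/k^j)_\omega$ is a real combination of them. Reducing its coefficients modulo $1$, we see that the coset contains an integer vector with entries in $[0,2^{|\Omega|}]$. Thus the law of $(y_\omega)$ belongs to a finite list that does not depend on $d$ or $\ell$. So every tuple of germs with positive conditional probability has conditional probability $\gg1$. It follows that $M_\ell\ll\EE[\norm{v_\ell}_2^2\mid\cF_j]$ on this atom.
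\end{proof}

\subsection{Almost orthogonality}

The correlation of two block sums that lie $m$ blocks apart is
\[
\kappa_\ell(m)=\EE\bigl\langle\Phi(\bz,mk^\ell)\,v_\ell(\bz+mk^\ell),\ v_\ell(\bz)\bigr\rangle.
\]
By Cauchy--Schwarz, $|\kappa_\ell(m)|\le k^\ell T_\ell$. The key estimate saves almost a factor of $m$.

\begin{proposition}\label{prop:orth}
Let $0<\e<1/4$ and $m\ge1$. If $d$ is large in terms of $\e$ and $m$, then
\[
|\kappa_\ell(m)|\ll_\e m^{-1+3\e}k^\ell T_\ell\qquad\text{for all }\ell\ge10D.
\]
\end{proposition}

\begin{proof}
Define $n$ by $k^{n-n_0-1}\le m<k^{n-n_0}$. We may assume that $n$ is large in terms of $\e$, and that $D\ge4n$. Put
\[
n'=\lfloor(1-\e)n\rfloor,\qquad b=\ell+n,\qquad j=\ell+D,\qquad t=D-n+n',
\]
so that $b+t=j+n'$. Take $\cW$ and $Q$ from Lemma \ref{lem:contract}, and let $\psi_j$, $Z$ and $\mu$ be as in Proposition \ref{prop:rare}. Write $\bz'=\bz+mk^\ell$, $v=v_\ell(\bz)$, $v'=v_\ell(\bz')$, $\Omega=\Omega_{b,j}(\bz)$ and $\mu_0=2^d\pi_{D-n}$. By \eqref{eq:D} and Lemma \ref{lem:growth},
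\begin{equation}\label{eq:sizes}
\mu_0\asymp\beta^n,\qquad\mu\asymp\beta^{n-n'}\ge\beta^{\e n},\qquad\pi_{n'}\mu_0\ll n^\alpha\mu.
\end{equation}
Note also that $\psi_j\le\pi_{n'}$, and that $\psi_j(z_\omega)=0$ for $\omega\notin\Omega$.

\medskip\noindent\textbf{Step 1: Removing rare events.}
Fix an integer $A$, depending only on $f$, with $2^{(A-1)d}\ge k^{5D}$. Let $\cE\in\cF_j$ be the event that
\[
|\Omega|\le2\mu_0,\qquad\Omega\text{ is $A$-dense},\qquad|\Omega_{\ell,j}(\bz)|\le2\mu_0^{1/2},\qquad|\Omega_{\ell,j}(\bz')|\le2\mu_0^{1/2}.
\]
Choosing first the set of columns, we see that at most $2^{2^s}2^{(r-A)d}$ subsets of $\cC$ of size $s$ and rank $r$ fail to be $A$-dense. Given $\cF_\ell$, each of them is contained in $\Omega$ with probability at most $r!(2^{-d}\mu_0)^r$. So the event that the first condition holds and the second fails has conditional probability $O_n(2^{-Ad})$. For large $d$ this is at most $k^{-5D}$, and the event is $k^{-D}$-rare.

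By \eqref{eq:count}, the failure of each of the other conditions is $k^{-2n}$-rare, the last one with respect to $\bz'$. Lemma \ref{lem:tilt}(i) and Cauchy--Schwarz now show that the complement of $\cE$ contributes $O(k^{-n}k^\ell T_\ell)$ to $\kappa_\ell(m)$.

\medskip\noindent\textbf{Step 2: Averaging over the high digits.}
On each atom of $\cF_j$ in $\cE$, apply Lemma \ref{lem:cluster} to $\Omega$. Discard the clusters that meet $\Omega_{\ell,j}(\bz)\cup\Omega_{\ell,j}(\bz')$. The remaining clusters $\Omega_i$ have size $O(1)$ and cover all but $O(\mu_0^{1/2})$ elements of $\Omega$.

The substitution $\bz\mapsto\bz+k^j\sum_i\zeta_i\by_i$, with $\zeta_i\in\ZZ_k$, preserves the measure on the atom. It also leaves $v$ and $v'$ unchanged, as we check for each vertex.
\begin{itemize}
\item If $\omega\notin\Omega$, then \eqref{eq:dead} applies to $z_\omega[b,j)$, since $(m+1)k^\ell\le k^b$.
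\item If $\omega$ lies in a remaining cluster, then \eqref{eq:dead} applies to $z_\omega[\ell,j)$ and to $z'_\omega[\ell,j)$.
\item For all other $\omega$, the point $z_\omega$ does not move.
\end{itemize}
In the contribution of $\cE$ to $\kappa_\ell(m)$, we may therefore replace $\Phi(\bz,mk^\ell)$ by its average $\widetilde\Phi$ over the $\zeta_i$. This average is the tensor product of a unitary operator and the operators
\[
\widetilde\Phi_i=\int_{\ZZ_k}\bigotimes_{\omega\in\Omega_i}\mathscr C^{|\omega|}\phi(z_\omega+s_\omega k^j\zeta,\,mk^\ell)\,d\zeta,\qquad s_\omega=\omega\cdot\by_i=\pm1.
\]

\medskip\noindent\textbf{Step 3: Separating the vertices of a cluster.}
Put $y_\omega=z_\omega[j,j+n')\in\ZZ/k^{n'}\ZZ$. Let $\omega\ne\omega'$ lie in the same cluster, and let $s=s_\omega s_{\omega'}$. The proportion of $\zeta\bmod k^{n'}$ for which $y_\omega+s_\omega\zeta$ and $y_{\omega'}+s_{\omega'}\zeta$ are both live is
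\[
k^{-n'}\,\bigl|\cL_{n'}\cap(y_\omega-sy_{\omega'}+s\cL_{n'})\bigr|.
\]
Take $\sigma$ from Lemma \ref{lem:overlap}. Call a cluster \emph{exceptional} if this proportion is at least $k^{-\sigma n'}\pi_{n'}$ for one of its pairs.

The matrix with rows $\omega,\omega'$ has a $2\times2$ minor equal to $\pm1$, so $y_\omega-sy_{\omega'}$ is uniform given $\cF_j$. By Lemma \ref{lem:overlap}, a cluster is exceptional with conditional probability $O(k^{-(1-\e)n'})=O(k^{-(1-2\e)n})$. Let $\cE'\subset\cE$ be the event that more than $\mu_0k^{-\e n}$ clusters are exceptional. Markov's inequality gives $\PP(\cE'\mid\cF_j)\ll k^{-(1-3\e)n}$. Now $|\langle\widetilde\Phi v',v\rangle|\le M_\ell(\bz)+M_\ell(\bz')$, and this bound is $\cF_j$-measurable. Hence $\cE'$ contributes $O(k^{-(1-3\e)n}k^\ell T_\ell)$.

\medskip\noindent\textbf{Step 4: Contraction.}
Work on $\cE\setminus\cE'$. Let $\Omega_i$ be a cluster that is not exceptional, and let $\omega\in\Omega_i$. Consider the classes $\zeta\bmod k^{n'}$ for which $(z_\omega+s_\omega k^j\zeta)[b,b+t)\in\cW$, while $y_{\omega'}+s_{\omega'}\zeta$ is dead for all other $\omega'\in\Omega_i$. The first condition forces $y_\omega+s_\omega\zeta$ to be live, so these classes have proportion at least $\psi_j(z_\omega)-O(k^{-\sigma n'}\pi_{n'})$. On each of them, the tensor factors $\omega'\ne\omega$ are constant by \eqref{eq:dead}, and Lemma \ref{lem:contract} applies to the factor $\omega$. By \eqref{eq:convex},
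\[
\widetilde\Phi_i\widetilde\Phi_i^*\le1-c_0\psi_j(z_\omega)Q(z_\omega)^{(\omega)}+O(k^{-\sigma n'}\pi_{n'}).
\]
Average this over $\omega\in\Omega_i$, use $1-X\le\exp(-X)$, and take the tensor product over the clusters that are not exceptional. All other tensor factors of $\widetilde\Phi$ are contractions, and each omitted vertex of $\Omega$ contributes at most $\pi_{n'}$ to $Z$. For some $c_1>0$ depending only on $f$, we obtain
\[
\widetilde\Phi\widetilde\Phi^*\le\exp\Bigl(-c_1Z+O\bigl(\pi_{n'}\mu_0(\mu_0^{-1/2}+k^{-\e n}+k^{-\sigma n'})\bigr)\Bigr).
\]
By \eqref{eq:sizes}, the scalar error term is at most $c_1q\mu/4$ for large $n$.

Let $\Pi=\mathbf1[|Z-q\mu|>q\mu/2]$. On the range of $1-\Pi$ we have $Z\ge q\mu/2$. Therefore
\[
|\langle\widetilde\Phi v',v\rangle|\le\norm{v'}_2\norm{\widetilde\Phi^*v}_2\le\norm{v'}_2\bigl(\norm{\Pi v}_2+\exp(-c_1q\mu/8)\norm v_2\bigr).
\]
Apply Proposition \ref{prop:rare} with $\Lambda=\mu$ and with $B$ large in terms of $\e$. It shows that $\Pi$ is $k^{-4n}$-rare. Also $\exp(-c_1q\mu/8)\le k^{-n}$ for large $n$. By Lemma \ref{lem:tilt}(ii) and Cauchy--Schwarz, $\cE\setminus\cE'$ contributes $O(k^{-n}k^\ell T_\ell)$. Since $k^n\asymp m$, the proposition follows.
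\end{proof}

\subsection{From block sums to Gowers norms}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $0<\e<1/4$. Let $s$ be large in terms of $\e$, let $d$ be large in terms of $\e$ and $s$, and let $\ell\ge10D$. Expanding the square in \eqref{eq:blocks} and using Proposition \ref{prop:orth}, we get for $0\le i\le s$
\[
k^{-\ell-i}\,\EE\norm{v_{\ell+i}}_2^2\le2k^{-\ell}\sum_{0\le m<k^s}|\kappa_\ell(m)|\ll_\e k^{3\e s}T_\ell.
\]
Lemma \ref{lem:tilt}(iii) then gives $T_{\ell+s}\le C_\e k^{3\e s}T_\ell+\frac12T_{\ell+s}$, where $C_\e$ does not depend on $s$. For large $s$ this implies $T_{\ell+s}\le k^{4\e s}T_\ell$. Starting from $T_{10D}=k^{10D}$, we conclude that
\begin{equation}\label{eq:T}
T_L\ll_\e k^{10D+4\e L}\qquad(L\ge0).
\end{equation}

Let $g$ be an entry of $f$, and let $J\subset[k^L]$ be an interval. Put $X_h(x)=\prod_{\omega\in\{0,1\}^d}\mathscr C^{|\omega|}g(x+\omega\cdot h)$. By the symmetry $h_i\mapsto-h_i$,
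\[
\norm{g1_J}_{U^{d+1}}^{2^{d+1}}\le2^d\sum_{h\in[k^L]^d}\Bigl|\sum_{x\in J_h}X_h(x)\Bigr|^2,
\]
where $J_h=\bigcap_\omega(J-\omega\cdot h)\subset[k^L]$ is an interval.

Let $\nu_i$ and $\nu_i'$ be the uniform probability measures on $[k^i]$ and $k^i[k]$, so that $\nu_{i+1}=\nu_i'*\nu_i$. Telescoping gives $1_{J_h}=\sum_{i=0}^Lc_i*\nu_i$, where $c_L=1_{J_h}$ and $c_i=1_{J_h}-1_{J_h}*\nu_i'$ for $i<L$. Each $c_i$ is bounded by $1$ and is supported on at most $2k^{i+1}$ points of $[2k^L]$. By Cauchy--Schwarz,
\[
\Bigl|\sum_{x\in J_h}X_h(x)\Bigr|^2\le2k(L+1)\sum_{i=0}^Lk^{-i}\sum_{y<2k^L}\Bigl|\sum_{x<k^i}X_h(y+x)\Bigr|^2.
\]

Put $L'=L+d+1$. All the integers $y+\omega\cdot h+x$ that occur here are less than $(d+3)k^L\le k^{L'}$. If $\bz\equiv(y+wk^{L'},h)\pmod{k^{L'+1}}$, then \eqref{eq:split} gives
\[
\phi(z_{(1,\omega)},x)=f(y+\omega\cdot h)^{-1}f(y+\omega\cdot h+x).
\]
So, up to complex conjugation, $\sum_{x<k^i}X_h(y+x)$ is an entry of the product of a unitary matrix and $v_i(\bz)$. Its squared modulus is at most $(\dim V)^{2^d}\norm{v_i(\bz)}_2^2$. Different pairs $(y,h)$ give different residue classes, each of measure $k^{-(L'+1)(d+1)}$. Since $\EE\norm{v_i}_2^2\le k^iT_L$, we obtain
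\[
\norm{g1_J}_{U^{d+1}}^{2^{d+1}}\le2^{d+1}k(L+1)^2(\dim V)^{2^d}k^{(L+d+2)(d+1)}\,T_L.
\]
By \eqref{eq:T} and $D\ll d$, the right side is at most $C^{2^d}k^{L(d+1+5\e)}$, where $C$ depends only on $f$ and $\e$. Taking the $2^{d+1}$-th root gives the required bound, with $d+1$ and $5\e$ in place of $d$ and $\e$.
\end{proof}

\end{document}
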